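\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\coinv}{coinv}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}

\title{Macdonald Derangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lindzey proved that the sum of a Jack character over the partitions without singleton parts is, up to sign, a weighted count of colored derangements. He asked for analogues for Macdonald polynomials and for $GL(n,q)$, and we give both. We lift his formula to Macdonald polynomials, with explicit statistics on the same colored permutations. We then show that its sign is an instance of a positivity theorem for Macdonald polynomials with one negative variable, valid for all $0<q,t<1$ and with optimal constants. As applications we obtain every eigenvalue of the Cayley graph of $GL(n,q)$ generated by the eigenvalue-free matrices, with its sign and a cancellation-free formula, and every eigenvalue of the analogous graph on symplectic forms.
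\end{abstract}

\section{Introduction}\label{sec:intro}

Let $q$ and $t$ be parameters, and put $[k]_t:=(1-t^k)/(1-t)$ and $\ta:=(1-q)/(1-t)$. Three conditions determine the \emph{(integral form) Macdonald polynomials} $J_\lambda=J_\lambda(x;q,t)$.
\begin{itemize}
\item \emph{Orthogonality:} they are pairwise orthogonal for $\langle p_\lambda,p_\mu\rangle:=\delta_{\lambda\mu}z_\lambda\prod_i\frac{1-q^{\lambda_i}}{1-t^{\lambda_i}}$.
\item \emph{Triangularity:} $J_\lambda$ lies in the span of the $m_\mu$ with $\mu\trianglelefteq\lambda$.
\item \emph{Normalization:} $[m_\lambda]J_\lambda=c_\lambda:=\prod_{(i,j)\in\lambda}(1-q^{\lambda_i-j}t^{\lambda'_j-i+1})$.
\end{itemize}
Write $(1-t)^{-|\lambda|}J_\lambda=\sum_\mu\theta^\lambda_{q,t}(\mu)p_\mu$. In the \emph{Jack limit} $q=t^\alpha$, $t\to1$, the parameter $\ta$ tends to $\alpha$ and $\theta^\lambda_{q,t}$ tends to the Jack character $\theta^\lambda_\alpha$ \cite[VI.10]{Mac}.

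Let $\fp(\mu)$ count the parts of $\mu$ equal to $1$. The main theorem of Lindzey \cite{Lin} states that
\begin{equation}\label{eq:lin}
\eta^\lambda_\alpha:=\sum_{\fp(\mu)=0}\theta^\lambda_\alpha(\mu)=(-1)^{|\lambda|-\lambda_1}\sum_{(c,\sigma)\in\mathcal D^\lambda}\alpha^{\lambda_1-\cyc(\sigma)},
\end{equation}
where $\mathcal D^\lambda$ is the set of colored derangements recalled below and $\cyc$ counts cycles. For $\alpha=1,2$ these numbers are the eigenvalues of the derangement graphs on permutations and on perfect matchings. The last section of \cite{Lin} asks for a generalization to Macdonald polynomials, as a step towards an analogue for the eigenvalue-free elements of $GL(n,q)$.

We define the \emph{Macdonald derangement sum}, with an extra variable $w$, by
\[
\eta^\lambda_{q,t}(w):=\sum_{\mu}\theta^\lambda_{q,t}(\mu)\prod_{i=1}^{\ell(\mu)}\left(1-\frac{(t-1)^{\mu_i-1}w^{\mu_i}}{[\mu_i]_t}\right).
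\]
Only partitions without singleton parts contribute at $w=1$, and the Jack limit of $\eta^\lambda_{q,t}(1)$ is $\eta^\lambda_\alpha$. The choice of weights comes from the following graphs. Let $t$ be a prime power and let $A$ be a subgroup of $\F_t^*$.
\begin{itemize}
\item The \emph{linear derangement graph} $\Gamma_{n,1}(t,A)$ has vertex set $GL(n,t)$.
\item The \emph{symplectic derangement graph} $\Gamma_{n,2}(t,A)$, for $t$ odd, has as its vertices the nonsingular alternating $2n\times2n$ matrices over $\F_t$.
\end{itemize}
In both, $g$ and $h$ are adjacent if $g-ah$ is nonsingular for all $a\in A$. Thus $\Gamma_{n,1}(t,\F_t^*)$ is the Cayley graph generated by the eigenvalue-free matrices, and $\Gamma_{n,1}(t,\{1\})$ is generated by the matrices that fix no nonzero vector.

For permutations, Renteln \cite{Ren} found a recursion for the eigenvalues, Ku and Wales \cite{KW} determined their signs, and Ku and Wong \cite{KWo} proved the Ku--Wales conjecture on their magnitudes. Formula \eqref{eq:lin}, which builds on work of Alexandersson and F\'eray \cite{AF}, extends the last two results to Jack polynomials. Over finite fields, Neumann and Praeger \cite{NP} counted the eigenvalue-free matrices. Derangement graphs of linear groups of small rank were analyzed in \cite{MS2,MS3,MR}, and Erd\H{o}s--Ko--Rado theorems in higher rank were proved in \cite{Spi,ES}. Lewis and Morales \cite{LM} evaluated the sums of certain characters of $GL(n,q)$ over the matrices with a given fixed space dimension. We know of no earlier formula or sign rule for the whole spectrum in arbitrary rank.

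We now describe the combinatorics. As in \cite{Lin}, let $\mathcal S_\lambda$ be the set of \emph{colored permutations} $(c,\sigma)$, where $\sigma\in S_{\lambda_1}$, each symbol $j$ has a color $c_j\in\{1,\dots,\lambda'_j\}$, and $c$ is constant on the cycles of $\sigma$. A \emph{fixed point} is a cycle of length $1$ and color $1$. Let $\fix(c,\sigma)$ be the number of fixed points, and let $\mathcal D^\lambda$ consist of the colored permutations that have none.

We introduce two statistics. Write each cycle starting from its largest symbol. List first the fixed points, then the other cycles of color $1$, and then all remaining cycles, ordering each of the three groups by decreasing largest symbol. In the resulting word, let $\coinv(c,\sigma)$ be the number of pairs of symbols in which the smaller stands to the left of the larger. With $n(\lambda):=\sum_j\binom{\lambda'_j}{2}$, put
\[
\hgt(c,\sigma):=n(\lambda)+\sum_{c(C)=1,\ |C|\ge2}(|C|-2)-\sum_{c(C)\ge2}\bigl(\lambda'_{\max C}-c(C)+1\bigr),
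\]
where $C$ runs over the cycles and $c(C)$ is the color of $C$. This is a nonnegative integer. Define
\[
D^\lambda_{q,t}(w):=\sum_{(c,\sigma)\in\mathcal S_\lambda}\ta^{\,\lambda_1-\cyc(\sigma)}\,q^{\coinv(c,\sigma)}\,t^{\hgt(c,\sigma)}\prod_{i=0}^{\fix(c,\sigma)-1}(q^i-w).
\]

\begin{theorem}\label{thm:main}
For every partition $\lambda$, we have $\eta^\lambda_{q,t}(w)=(-w)^{|\lambda|-\lambda_1}D^\lambda_{q,t}(w)$. In particular,
\[
\eta^\lambda_{q,t}(1)=(-1)^{|\lambda|-\lambda_1}\sum_{(c,\sigma)\in\mathcal D^\lambda}\ta^{\,\lambda_1-\cyc(\sigma)}\,q^{\coinv(c,\sigma)}\,t^{\hgt(c,\sigma)}.
\]
\end{theorem}

For example, $\eta^{(2,1)}_{q,t}(1)=-\ta t$, $\eta^{(3)}_{q,t}(1)=\ta^2t(1+q)$, and $\eta^{(2,2)}_{q,t}(1)=1+\ta t+\ta t^2$. The Jack limit recovers \eqref{eq:lin} term by term, and our proof does not use \eqref{eq:lin}. The two classical consequences also deform.

\begin{corollary}[Alternating signs]\label{cor:sign}
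If $0<q,t<1$ or $q,t>1$, then $\sgn\eta^\lambda_{q,t}(1)=(-1)^{|\lambda|-\lambda_1}$ for all $\lambda\ne(1)$.
\end{corollary}

\begin{corollary}[Ku--Wales inequality]\label{cor:kw}
Let $q,t>1$ and $0<w\le1$. If $\mu\trianglelefteq\lambda$ are distinct partitions of $n$ with $\mu_1=\lambda_1$, then $t^{-n(\mu)}|\eta^\mu_{q,t}(w)|<t^{-n(\lambda)}|\eta^\lambda_{q,t}(w)|$.
\end{corollary}

Theorem~\ref{thm:main} is enough for the graphs with $A=\{1\}$. Larger subgroups lead to other specializations, and our second result treats all of them at once. Let $P_\lambda:=J_\lambda/c_\lambda$.

\begin{theorem}\label{thm:pos}
Let $0<q,t<1$ and $\kappa:=\max(1,\ta)$. Given indeterminates $z,\gamma,a_1,\dots,a_M,b_1,\dots,b_N$, put
\[
x:=z+\gamma+\sum_ia_i+\kappa\sum_jb_j,
\]
and let $F_\lambda$ be the image of $(-1)^{\lambda_1}P_\lambda$ under
\begin{equation}\label{eq:spec}
p_r\mapsto(-x)^r+\delta_{r1}\gamma+\sum_ia_i^r+(-1)^{r-1}\frac{1-q^r}{1-t^r}\sum_jb_j^r.
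\end{equation}
Then every $F_\lambda$ is a polynomial with nonnegative coefficients. This fails if any of the weights $1,1,\kappa$ of $\gamma,\sum a_i,\sum b_j$ in $x$ is decreased.
\end{theorem}

By Matveev's theorem \cite{Mat}, every specialization $\rho$ that is nonnegative on all $P_\lambda$ has the form \eqref{eq:spec} without the term $(-x)^r$, with nonnegative summable parameters. So for $q\le t$, adjoining the variable $-x$ to any such $\rho$ gives $(-1)^{\lambda_1}P_\lambda\ge0$ for all $\lambda$ if and only if $x\ge p_1(\rho)$. Taking $\gamma=1$ and the other indeterminates zero shows, for all $0<q,t<1$, that the unweighted sums alternate as well: $(-1)^{|\lambda|-\lambda_1}\sum_{\fp(\mu)=0}\theta^\lambda_{q,t}(\mu)\ge0$.

We return to the graphs. Let $\Theta$ be the set of all orbits $\varphi=\{\vartheta,\vartheta^t,\vartheta^{t^2},\dots\}$ of size exactly $d=d(\varphi)$, where $d\ge1$ and $\vartheta$ is a character of $\F_{t^d}^*$. Let $e(\varphi)$ be the order of the restriction of $\vartheta$ to $A$, and let $\varphi_0$ be the orbit of the trivial character of $\F_t^*$. The eigenvalues of $\Gamma_{n,\alpha}(t,A)$ are indexed by the partition-valued functions $\Lambda$ on $\Theta$ with $\sum_\varphi d(\varphi)|\Lambda(\varphi)|=n$. In our convention $\Lambda(\varphi_0)=(n)$ indexes the degree of the graph. For a partition $\nu$, let $\varepsilon_e(\nu):=0$ if $\nu$ has a nonempty $e$-core. Otherwise let $\varepsilon_e(\nu)$ be the product of $(-1)^{\#\mathrm{rows}-1}$ over a sequence of border strips of size $e$ whose removal empties $\nu$. Note that $\varepsilon_1=1$.

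\begin{theorem}\label{thm:gl}
Let $\alpha\in\{1,2\}$, $q=t^\alpha$, and $\lambda=\Lambda(\varphi_0)$. The $\Lambda$-eigenvalue of $\Gamma_{n,\alpha}(t,A)$ is
\begin{equation}\label{eq:eig}
\eta^\Lambda=(-1)^nq^{\binom n2}\prod_{\varphi\in\Theta}t^{-d(\varphi)n(\Lambda(\varphi))}J_{\Lambda(\varphi)}\bigl(\rho_\varphi;q^{d(\varphi)},t^{d(\varphi)}\bigr),
\end{equation}
where $p_r(\rho_\varphi)=\delta_{\varphi\varphi_0}+|A|/(1-t^{rd(\varphi)})$ if $e(\varphi)$ divides $r$, and $p_r(\rho_\varphi)=0$ otherwise. Moreover:
\begin{enumerate}
\item[(a)] If $A=\{1\}$, then $\eta^\Lambda=(-1)^{n-\lambda_1}q^{\binom n2}t^{-n(\lambda)}(t-1)^{\lambda_1}D^\lambda_{q,t}\bigl(\frac1{t-1}\bigr)$.
\item[(b)] If $A=\F_t^*$ and $\lambda=(1)$, then $\eta^\Lambda=0$. In every other case with $\alpha=1$,
\[
\sgn\eta^\Lambda=(-1)^{n-\lambda_1}\prod_{\varphi\ne\varphi_0}\varepsilon_{e(\varphi)}(\Lambda(\varphi)').
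\]
The same rule holds for $\alpha=2$ if $e(\varphi)=1$ whenever $\Lambda(\varphi)\neq\emptyset$.
\end{enumerate}
\end{theorem}

For $\alpha=1$ and every $A$, Proposition~\ref{prop:fill} turns \eqref{eq:eig} into a cancellation-free formula. For $A=\{1\}$ the eigenvalue depends on $\Lambda$ only through $\lambda$, and we denote it by $\eta^\lambda$. In this case the Ku--Wales inequality needs no hypothesis on the first rows.

\begin{corollary}\label{cor:order}
In $\Gamma_{n,\alpha}(t,\{1\})$ we have $|\eta^\mu|<|\eta^\lambda|$ whenever $1\le\mu_1<\lambda_1$, and whenever $\mu\trianglelefteq\lambda$ are distinct partitions of the same size. For all $n\ge2$ the least eigenvalue is $\eta^{(n-1,1)}$.
\end{corollary}

\subsection*{Organization}
Section~\ref{sec:prelim} lists the facts about Macdonald polynomials that we use. Section~\ref{sec:hook} expresses $\eta^\lambda_{q,t}(w)$ through the hooks of the first row of $\lambda$. Theorem~\ref{thm:main} and its corollaries follow in Sections~\ref{sec:main} and~\ref{sec:cor}. We prove Theorem~\ref{thm:pos} in Section~\ref{sec:pos}, treat the graphs in Section~\ref{sec:gl}, and end with the questions that remain.

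\section{Preliminaries}\label{sec:prelim}

Everything in this section is from \cite[Ch.~VI, \S\S2, 4, 6--8]{Mac}. Let $(z;q)_k:=\prod_{0\le i<k}(1-q^iz)$. We have $P_\lambda(x;q,t)=P_\lambda(x;q^{-1},t^{-1})$, and
\begin{equation}\label{eq:princ}
J_\lambda\mapsto t^{n(\lambda)}\quad\text{under}\quad p_r\mapsto1/(1-t^r).
\end{equation}
The functions $g_k:=J_{(k)}/(q;q)_k$ have the generating function
\begin{equation}\label{eq:g}
\sum_{k\ge0}g_kz^k=\exp\Bigl(\sum_{r\ge1}\frac{1-t^r}{1-q^r}\,\frac{p_rz^r}{r}\Bigr)=\prod_i\frac{(tx_iz;q)_\infty}{(x_iz;q)_\infty}.
\end{equation}

Now let $0<q,t<1$. Koornwinder's symmetry \cite[VI (6.6)]{Mac} says that
\[
P_\lambda(q^{\mu_1}t^{N-1},\dots,q^{\mu_N})/P_\lambda(t^{N-1},\dots,1)
\]
is symmetric in $\lambda$ and $\mu$ when both have at most $N$ parts. Invert $q$ and $t$, rescale the variables by $t^{N-1}$, and let $N\to\infty$. With $x_\mu:=(q^{-\mu_i}t^{i-1})_{i\ge1}$, this gives
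\begin{equation}\label{eq:sym}
J_\lambda(x_\mu)/J_\lambda(x_\emptyset)=J_\mu(x_\lambda)/J_\mu(x_\emptyset).
\end{equation}

Let $\mu+\epsilon_i$ denote $\mu$ with a cell added to row $i$. The Pieri rule reads
\begin{equation}\label{eq:pieri}
p_1P_\mu=P_{\mu+\epsilon_1}+\sum_{i\ge2}\psi'_{\mu,i}P_{\mu+\epsilon_i},\qquad\psi'_{\mu,i}>0,
\end{equation}
where only partitions occur in the sum.

We also need two branching rules. Let $\rho$ be any specialization. If $a^r$ is added to $p_r(\rho)$ for all $r$, then $P_\lambda(\rho)$ becomes
\begin{equation}\label{eq:hor}
\sum_{\lambda/\mu\text{ horizontal strip}}\psi_{\lambda/\mu}\,a^{|\lambda/\mu|}P_\mu(\rho),\qquad\psi_{\lambda/\mu}>0.
\end{equation}
If instead $(-1)^{r-1}\frac{1-q^r}{1-t^r}b^r$ is added, then it becomes
\begin{equation}\label{eq:ver}
\sum_{\lambda/\mu\text{ vertical strip}}\phi'_{\lambda/\mu}\,b^{|\lambda/\mu|}P_\mu(\rho),\qquad\phi'_{\lambda/\mu}=\prod_{i:\,\mu_i<\lambda_i}\frac{\Pi_i(\lambda)}{\Pi_i(\mu)}>0,
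\end{equation}
where $\Pi_i(\lambda):=\prod_{j=1}^{\lambda_i}\beta(q^{\lambda_i-j}t^{\lambda'_j-i})$ and $\beta(y):=(1-qy)/(1-ty)$.

\section{The Principal Hook Polynomial}\label{sec:hook}

From now on $m:=\lambda_1$ and $\xi_j:=q^{m-j}t^{\lambda'_j}$. Put
\[
\HH_\lambda(y):=\prod_{j=1}^m\frac{1-\xi_jy}{1-t}.
\]
The Jack limit of $\HH_\lambda(q^{-k})$ is the $k$-shifted principal lower hook product of \cite{Lin}, and the next lemma deforms the Poisson average that appears there. Let $L_w$ be the linear functional on polynomials in $y$ given by
\[
L_w(y^s):=\prod_{i=0}^{s-1}(1-q^{-i}v),\qquad v:=\frac{(t-1)w}{t}.
\]

\begin{lemma}\label{lem:hook}
We have $\eta^\lambda_{q,t}(w)=t^{n(\lambda)}(-w/t)^{|\lambda|-m}L_w(\HH_\lambda)$.
\end{lemma}
\begin{proof}
By definition $\eta^\lambda_{q,t}(w)=(1-t)^{-|\lambda|}J_\lambda(\rho)$, where $p_r(\rho)=1+(tv)^r/(1-t^r)$. So we must show that
\begin{equation}\label{eq:hook}
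J_\lambda(\rho)=t^{n(\lambda)}v^{|\lambda|-m}L_w\Bigl(\prod_j(1-\xi_jy)\Bigr).
\end{equation}
Both sides are polynomials in $v$ over $\mathbb Q(q,t)$, so we may assume that $0<q,t<1$ and $v=q^k$ for an integer $k\ge0$. Then $\rho$ is evaluation at $(1,vt,vt^2,\dots)=v\,x_{(k)}$, and \eqref{eq:princ} and \eqref{eq:sym} give
\[
J_\lambda(\rho)=t^{n(\lambda)}v^{|\lambda|}(q;q)_k\,g_k(x_\lambda).
\]
At $x_\emptyset$ the series \eqref{eq:g} equals $1/(z;q)_\infty$. Adding a cell $(i,j)$ to the partition multiplies it by $(1-q^{-j}t^iz)/(1-q^{-j}t^{i-1}z)$. These factors telescope down each column, so
\[
\sum_kg_k(x_\lambda)z^k=\frac{\prod_{j=1}^m(1-q^{-j}t^{\lambda'_j}z)}{(q^{-m}z;q)_\infty}.
\]
Setting $z=q^my$, we find $v^mg_k(x_\lambda)=[y^k]\prod_j(1-\xi_jy)/(y;q)_\infty$. Since $1/(y;q)_\infty=\sum_ly^l/(q;q)_l$, we have
\[
(q;q)_k\,[y^k]\frac{y^s}{(y;q)_\infty}=\prod_{i=0}^{s-1}(1-q^{k-i})=L_w(y^s)
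\]
for all $s\ge0$, and \eqref{eq:hook} follows.
\end{proof}

Let $R_h(w):=\eta^{(h)}_{q,t}(w)=L_w(\HH_{(h)})$. Expanding in the Newton basis $\HH_{(0)},\HH_{(1)},\dots$ reduces every shape to these one-row values.

\begin{lemma}\label{lem:newton}
For $I\subseteq\{1,\dots,m\}$, let $s_j=s_j(I)$ be the number of $l\notin I$ with $j<l\le m$. For arbitrary $K_1,\dots,K_m$,
\[
L_w\Bigl(\prod_{j=1}^m\frac{1-K_jq^{m-j}ty}{1-t}\Bigr)=\sum_IR_{|I|}(w)\prod_{j\in I}K_jq^{s_j}\prod_{j\notin I}\frac{1-K_jq^{s_j}}{1-t}.
\]
The left side is $L_w(\HH_\lambda)$ when $K_j=t^{\lambda'_j-1}$.
\end{lemma}
\begin{proof}
We have $\HH_{(h+1)}=\HH_{(h)}\cdot(1-q^hty)/(1-t)$. Hence, if $h+s=m-j$,
\[
\frac{1-K_jq^{m-j}ty}{1-t}\,\HH_{(h)}=K_jq^s\,\HH_{(h+1)}+\frac{1-K_jq^s}{1-t}\,\HH_{(h)}.
\]
Start from $\HH_{(0)}=1$ and multiply by the factors in the order $j=m,\dots,1$, putting $j$ in $I$ when the first term is chosen. Then apply $L_w$.
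\end{proof}

\begin{lemma}\label{lem:row}
Theorem~\ref{thm:main} holds for one-row shapes, that is, $R_h(w)=D^{(h)}_{q,t}(w)$.
\end{lemma}
\begin{proof}
By \eqref{eq:g},
\[
G_w(z):=\sum_hR_h(w)\frac{(1-t)^hz^h}{(q;q)_h}=\frac{(tz;q)_\infty}{(z;q)_\infty\,((t-1)wz;q)_\infty},
\]
and therefore
\begin{equation}\label{eq:qdiff}
(1-z)\bigl(1+(1-t)wz\bigr)G_w(z)=(1-tz)G_w(qz).
\end{equation}
At $w=1$ this says $(1-tz)(G_1(z)-G_1(qz))=(1-t)z^2G_1(z)$. So the numbers $d_h:=R_h(1)$ satisfy $d_0=1$, $d_1=0$ and $d_{h+1}=\ta[h]_q(td_h+d_{h-1})$. Iterating, we get
\[
d_h=\sum_{l=2}^h\ta^{\,l-1}t^{l-2}[h-1]_q[h-2]_q\cdots[h-l+1]_q\,d_{h-l}\qquad(h\ge1).
\]
The numbers $D^{(h)}_{q,t}(1)$ obey the same recursion, with $l$ the length of the first cycle in the word. Indeed, that cycle starts with $h$. Each later symbol of the cycle contributes to $\coinv$ the number of larger symbols not yet used, so a choice among $s$ unused symbols gives the factor $[s]_q$. Hence $d_h=D^{(h)}_{q,t}(1)$.

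By the $q$-binomial theorem,
\[
\frac{G_w(z)}{G_1(z)}=\sum_f\frac{(1-t)^fz^f}{(q;q)_f}\prod_{i=0}^{f-1}(q^i-w),
\quad\text{so}\quad
R_h(w)=\sum_f\binom hf_{\!q}d_{h-f}\prod_{i=0}^{f-1}(q^i-w).
\]
The Gaussian coefficient enumerates the choices of $f$ fixed points by the number of pairs $i<j$ with $i$ fixed and $j$ not fixed. These are exactly the pairs counted by $\coinv$ that involve a fixed point.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Take $K_j=t^{\lambda'_j-1}$, so that $\prod_jK_j=t^{|\lambda|-m}$. Since
\[
\frac{1-K_jq^s}{K_j(1-t)}=\sum_{c=2}^{\lambda'_j}t^{-(\lambda'_j-c+1)}+\ta[s]_q,
\]
Lemmas~\ref{lem:hook}, \ref{lem:newton} and~\ref{lem:row} give
\begin{equation}\label{eq:sum}
\frac{\eta^\lambda_{q,t}(w)}{(-w)^{|\lambda|-m}}=\sum_It^{n(\lambda)}D^{(|I|)}_{q,t}(w)\prod_{j\in I}q^{s_j}\prod_{j\notin I}\Bigl(\sum_{c=2}^{\lambda'_j}t^{-(\lambda'_j-c+1)}+\ta[s_j]_q\Bigr).
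\end{equation}
We claim that the term indexed by $I$ is the total weight in $D^\lambda_{q,t}(w)$ of the colored permutations whose set of symbols of color $1$ is $I$.

The cycles on $I$ contribute $D^{(|I|)}_{q,t}(w)$. The symbols of $I$ precede all others in the word, so the pairs with exactly one symbol in $I$ contribute $\sum_{j\in I}s_j$ to $\coinv$.

The remaining cycles are built in a unique way by inserting the symbols $j\notin I$ in decreasing order. When $j$ arrives, $s_j$ larger symbols are present, and there are two possibilities.
\begin{enumerate}
\item The symbol $j$ starts a new cycle, of some color $2\le c\le\lambda'_j$, and will be its largest symbol. It goes at the end of the word, so $\coinv$ is unchanged. The weight is multiplied by $t^{-(\lambda'_j-c+1)}$.
\item The symbol $j$ is placed directly after one of the $s_j$ symbols present, and joins its cycle. The color of that cycle is available to $j$ because $\lambda'$ is weakly decreasing. The $s_j$ positions increase $\coinv$ by $0,1,\dots,s_j-1$, and no cycle is created. The total factor is $\ta[s_j]_q$.
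\end{enumerate}
This gives the last product in \eqref{eq:sum}, which proves the claim and the theorem. \qed

\section{Proofs of Corollaries~\ref{cor:sign} and~\ref{cor:kw}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:sign}]
Here $\ta>0$, so it suffices that $\mathcal D^\lambda$ is nonempty. If $m\ge2$, it contains an $m$-cycle of color $1$. If $m=1$ and $\lambda\ne(1)$, the single symbol may take color $2$. The case $\lambda=\emptyset$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kw}]
By Lemma~\ref{lem:row}, $R_h(w)\ge0$ for $w\le1$, and $R_h(w)>0$ for $w<1$. Consequently, if all $K_j\ge1$, the expression in Lemma~\ref{lem:newton} is nonnegative for $w\le1$ and positive for $w<1$. By Lemma~\ref{lem:hook}, it is enough to show that $L_w(\HH_\lambda-\HH_\mu)>0$.

The dominance order is generated by moves of a single cell, and every partition between $\mu$ and $\lambda$ has first part $m$. So we may assume that $\lambda$ arises from $\mu$ by moving a cell from column $i$ to column $j$, where $i<j\le m$. Let $\xi_1,\dots,\xi_m$ refer to $\mu$. The move replaces $\xi_i,\xi_j$ by $\xi_i/t,\,t\xi_j$, so
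\[
\HH_\lambda-\HH_\mu=\frac{\xi_i/t-\xi_j}{t-1}\,y\,f(y),\qquad f(y):=\prod_{l\ne i,j}\frac{1-\xi_ly}{1-t}.
\]
The constant in front is positive, since $\xi_i/t=q^{m-i}t^{\lambda'_i}>q^{m-j}t^{\lambda'_j-1}=\xi_j$. The definition of $L_w$ gives $L_w(yf)=(1-v)L_{w/q}(f)$, and $v<1$. Finally, $f$ is a product as in Lemma~\ref{lem:newton} with $m-2$ factors and all $K_l\ge1$, once the surplus powers of $q$ are absorbed into the $K_l$. As $w/q<1$, we get $L_{w/q}(f)>0$.
\end{proof}

The corollary does not extend to $0<q,t<1$. For $\mu=(3,1,1)$, $\lambda=(3,2)$ and $w=1$, the same computation has $L_{1/q}(f)=1-1/q<0$, and the inequality is reversed.

\section{Proof of Theorem~\ref{thm:pos}}\label{sec:pos}

Write $f\succeq0$ if the polynomial $f$ has nonnegative coefficients. Under \eqref{eq:spec} we have $p_1\mapsto-\zeta$, where $\zeta:=z+(\kappa-\ta)\sum_jb_j\succeq0$. Only the first term on the right of \eqref{eq:pieri} has a longer first row than $\mu$. After inserting signs, the Pieri rule therefore becomes a recursion without subtraction:
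\begin{equation}\label{eq:rec}
F_{\mu+\epsilon_1}=\zeta F_\mu+\sum_{i\ge2}\psi'_{\mu,i}F_{\mu+\epsilon_i}.
\end{equation}

First let $\gamma=0$. We use induction on $M+N$. If $M=N=0$, then $F_\lambda=z^{\lambda_1}$ if $\lambda$ has at most one row, and $F_\lambda=0$ otherwise.

\medskip\noindent\emph{Adding a variable $a$.}
Let $F'_\mu\succeq0$ be the polynomials in the old variables, with $z$ replaced by $z+a$, so that they involve the same $x$ as the new ones. We show $F_\lambda\succeq0$ by induction on $\lambda_1$. If $\lambda_1=\lambda_2$, then every horizontal strip $\lambda/\mu$ has $\mu_1=\lambda_1$, and \eqref{eq:hor} gives
\[
F_\lambda=\sum_\mu\psi_{\lambda/\mu}a^{|\lambda/\mu|}F'_\mu\succeq0.
\]
If $\lambda_1>\lambda_2$, then $\lambda=\mu+\epsilon_1$ for a partition $\mu$. All shapes on the right of \eqref{eq:rec} have first part $\lambda_1-1$, so again $F_\lambda\succeq0$.

\medskip\noindent\emph{Adding a variable $b$.}
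Now let $F'_\mu$ and $\zeta'$ be the polynomials in the old variables, with $z$ replaced by $z+\kappa b$. Then $F'_\mu\succeq0$ and $\zeta'-\kappa b\succeq0$. By \eqref{eq:ver},
\[
F_\lambda=\sum_{\lambda/\mu\text{ vertical strip}}(-1)^{\lambda_1-\mu_1}\phi'_{\lambda/\mu}\,b^{|\lambda/\mu|}F'_\mu.
\]
The negative terms have $\mu_1=m-1$. Pair each such $\mu$ with $\nu:=\mu+\epsilon_1$, which also occurs in the sum. Since $\Pi_i(\mu)=\Pi_i(\nu)$ for $i\ge2$, the two terms add up to
\[
\phi'_{\lambda/\nu}\,b^{|\lambda/\nu|}\bigl(F'_\nu-\tau bF'_\mu\bigr),\qquad\tau:=\Pi_1(\lambda)/\Pi_1(\mu).
\]
By \eqref{eq:rec} we have $F'_\nu-\kappa bF'_\mu\succeq0$, so it suffices to prove $\tau\le\kappa$.

Write $\tau=\prod_{j\le m}\beta(y_j)/\prod_{j<m}\beta(y'_j)$, where $y_j=q^{m-j}t^{\lambda'_j-1}$ and $y'_j=q^{m-1-j}t^{\mu'_j-1}$. As $\lambda/\mu$ is a vertical strip, $\lambda'_{j+1}\le\mu'_j\le\lambda'_j$, and thus
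\[
0<y_1\le y'_1\le y_2\le\dots\le y'_{m-1}\le y_m\le1.
\]
The function $\beta$ is positive and monotone on $[0,1]$. If it is nondecreasing, comparing $y_j$ with $y'_j$ gives $\tau\le\beta(y_m)\le\beta(1)=\ta$. If it is decreasing, comparing $y_{j+1}$ with $y'_j$ gives $\tau\le\beta(y_1)\le\beta(0)=1$. This completes the induction.

\medskip\noindent\emph{The parameter $\gamma$.}
Adjoin $k$ further variables $a_i$, set each equal to $\gamma/k$, and let $k\to\infty$. The coefficients converge to those of $F_\lambda$, which are therefore nonnegative.

\medskip\noindent\emph{Optimality.}
For any choice of $x$ we have $F_{(1)}=x-\gamma-\sum a_i-\ta\sum b_j$, so the three weights must be at least $1,1,\ta$. With a single variable $b$ and the other indeterminates zero, \eqref{eq:hor} and \eqref{eq:ver} give
\[
F_{(1^k)}=b^{k-1}\bigl(x-\beta(t^{k-1})b\bigr)\prod_{l=0}^{k-2}\beta(t^l).
\]
Since $\beta(t^{k-1})\to1$, the third weight must also be at least $1$. \qed

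\medskip
For the graphs we need strict inequalities.

\begin{lemma}\label{lem:strict}
Let $0<q\le t<1$, $\gamma=0$, $M=0$ and $z\ge0$, and let $b_1,b_2,\dots$ be an infinite summable sequence of positive numbers. Then $F_{(1)}=z$, and $F_\lambda>0$ for all $\lambda\ne(1)$.
\end{lemma}
\begin{proof}
Here $\kappa=\ta$, so $F_{(1)}=z$. Let $\lambda\ne(1)$. By Theorem~\ref{thm:pos}, $F_\lambda\ge F_\lambda|_{z=0}$, and the latter is a symmetric function of the $b_j$ with nonnegative monomial coefficients. It remains to see that this function is not zero. At $z=0$, the map \eqref{eq:spec} sends $p_1$ to $0$, and sends $p_2,p_3,\dots$ to algebraically independent symmetric functions of the $b_j$. By Corollary~\ref{cor:sign}, $P_\lambda$ does not vanish identically on $p_1=0$.
\end{proof}

\section{Eigenvalues of the Linear and Symplectic Derangement Graphs}\label{sec:gl}

In this section $t$ is a prime power, $\alpha\in\{1,2\}$ and $q=t^\alpha$. We first state the known description of the two association schemes. It is due to Green for $\alpha=1$ (see \cite[Ch.~IV]{Mac}), and to Bannai, Kawanaka and Song for $\alpha=2$ \cite[Proposition 2.3.6 and Theorem 6.6.1]{BKS}. For the latter we follow He \cite[\S2]{He}. Our $\Lambda(\varphi)$ are the transposes of the partitions in \cite{Mac,He}.

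Let $\Phi$ be the set of monic irreducible polynomials over $\F_t$ with nonzero constant term. Put $q_f:=q^{\deg f}$, $q_\varphi:=q^{d(\varphi)}$ and $t_\varphi:=t^{d(\varphi)}$. The conjugacy classes of $GL(n,t)$ are indexed by the partition-valued functions $\mu$ on $\Phi$ with $\sum_f\deg(f)|\mu(f)|=n$. The same functions index the relative positions of two vertices $g,h$: the position is $\mu$ if $h^{-1}g$ is conjugate to the direct sum of $\alpha$ copies of a matrix of class $\mu$. The number of vertices in position $\mu$ from a given vertex is
\begin{equation}\label{eq:val}
k_\mu=\frac{|GL(n,q)|}{\prod_fZ_{\mu(f)}(q_f)},\qquad Z_\nu(s):=s^{|\nu|+2n(\nu)}\prod_{i\ge1}(s^{-1};s^{-1})_{m_i(\nu)},
\end{equation}
where $m_i(\nu)$ is the multiplicity of $i$ in $\nu$.

Take an alphabet $X_f$ for each $f\in\Phi$. For $\vartheta\in\varphi\in\Theta$ and $d=d(\varphi)$, set
\[
\hat p_r(\varphi):=\sum_{u\in\F_{t^{rd}}^*}\vartheta(\mathrm Nu)\,p_{rd/\deg f_u}(X_{f_u}),
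\]
where $\mathrm N$ is the norm to $\F_{t^d}$ and $f_u$ is the minimal polynomial of $u$ over $\F_t$. For a partition-valued function $\pi$ on $\Theta$ with $\sum d(\varphi)|\pi(\varphi)|=n$, the \emph{basic function} $B_\pi$ is defined by the Hall--Littlewood expansion
\begin{equation}\label{eq:basic}
\prod_\varphi\prod_{r\in\pi(\varphi)}\hat p_r(\varphi)=\sum_\mu B_\pi(\mu)\prod_fq_f^{-n(\mu(f))}P_{\mu(f)}(X_f;0,q_f^{-1}),
\end{equation}
where $r$ runs over the parts of $\pi(\varphi)$. Its value at the identity class is the Green polynomial $B_\pi(1)=(q;q)_n/\prod_\varphi\prod_{r\in\pi(\varphi)}(1-q_\varphi^r)$ \cite[III.7]{Mac}. The spherical functions, which for $\alpha=1$ are the normalized irreducible characters $\chi^\Lambda/\chi^\Lambda(1)$, are
\begin{equation}\label{eq:sph}
\omega^\Lambda=\sum_\pi\frac{B_\pi}{B_\pi(1)}\prod_\varphi\frac{t_\varphi^{-n(\Lambda(\varphi))}\,[p_{\pi(\varphi)}]J_{\Lambda(\varphi)}(q_\varphi,t_\varphi)}{\prod_{r\in\pi(\varphi)}(1-t_\varphi^r)}.
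\end{equation}
Call $\mu$ \emph{deranged} if $\mu(f_a)=\emptyset$ for all $a\in A$. Two vertices are adjacent exactly when their relative position is deranged, so $\eta^\Lambda=\sum_{\mu\text{ deranged}}k_\mu\omega^\Lambda(\mu)$.

\begin{proof}[Proof of Theorem~\ref{thm:gl}]
In \eqref{eq:basic}, let $X_{f_a}$ be empty for $a\in A$, and put $X_f=(q_f^{-1},q_f^{-2},\dots)$ for all other $f$. The Hall--Littlewood case of \eqref{eq:princ} gives
\[
s^{-n(\nu)}P_\nu(s^{-1},s^{-2},\dots;0,s^{-1})=1/Z_\nu(s).
\]
By \eqref{eq:val}, the right side of \eqref{eq:basic} thus becomes $|GL(n,q)|^{-1}\sum_{\mu\text{ deranged}}k_\mu B_\pi(\mu)$. On the left, we use that $\mathrm N$ is surjective and that $\mathrm Na=a^r$ for $a\in A$:
\[
\hat p_r(\varphi)\mapsto\frac{\sum_{u\notin A}\vartheta(\mathrm Nu)}{q_\varphi^r-1}=\frac{\delta_{\varphi\varphi_0}(1-t^r)+\sum_{a\in A}\vartheta(a)^r}{1-q_\varphi^r}=\frac{1-t_\varphi^r}{1-q_\varphi^r}\,p_r(\rho_\varphi).
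\]
Since $|GL(n,q)|=(-1)^nq^{\binom n2}(q;q)_n$, we obtain
\[
\sum_{\mu\text{ deranged}}k_\mu\frac{B_\pi(\mu)}{B_\pi(1)}=(-1)^nq^{\binom n2}\prod_\varphi\prod_{r\in\pi(\varphi)}(1-t_\varphi^r)\,p_r(\rho_\varphi).
\]
Together with \eqref{eq:sph}, this proves \eqref{eq:eig}.

(a) If $A=\{1\}$, every factor of \eqref{eq:eig} with $\varphi\ne\varphi_0$ equals $1$ by \eqref{eq:princ}. Moreover $J_\lambda(\rho_{\varphi_0})=(1-t)^{|\lambda|}\eta^\lambda_{q,t}(\frac1{t-1})$. Now apply Theorem~\ref{thm:main}.

(b) We use Lemma~\ref{lem:strict} with the parameters $q^{-1}\le t^{-1}$. Let the $b_j$ be the numbers $t^{-1}q^{-i}$ for $i\ge0$, each repeated $|A|$ times, and let $z=1-|A|/(t-1)\ge0$. Then $x=1$, and \eqref{eq:spec} reads $p_r\mapsto(-1)^rp_r(\rho_{\varphi_0})$. As $c_\lambda(q,t)$ has sign $(-1)^{|\lambda|}$, we get
\begin{equation}\label{eq:F}
J_\lambda(\rho_{\varphi_0})=(-1)^{\lambda_1}|c_\lambda|\,F_\lambda.
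\end{equation}
By the lemma, $F_\lambda=0$ if $\lambda=(1)$ and $A=\F_t^*$, and $F_\lambda>0$ otherwise.

Now let $\varphi\ne\varphi_0$, $\nu=\Lambda(\varphi)$ and $e=e(\varphi)$. If $e=1$, the same substitution with $(q_\varphi,t_\varphi)$ and without the variable $-x$ shows, by \eqref{eq:ver}, that $J_\nu(\rho_\varphi)>0$.

If $\alpha=1$, then $J_\nu=c_\nu s_\nu$, and we use Littlewood's theorem \cite[I.5, Ex.~24]{Mac}. It says that the homomorphism sending $p_r$ to $e\,p_{r/e}$ if $e\mid r$, and to $0$ otherwise, maps $s_\nu$ to $\varepsilon_e(\nu)\prod_is_{\nu^{(i)}}$, where $(\nu^{(1)},\dots,\nu^{(e)})$ is the $e$-quotient of $\nu$. Let $Y_\varphi$ consist of the numbers $t_\varphi^{-e},t_\varphi^{-2e},\dots$, each repeated $|A|/e$ times. Then $p_{er}(\rho_\varphi)=-e\,p_r(Y_\varphi)$. Since $\varepsilon_e(\nu')=(-1)^{|\nu|-|\nu|/e}\varepsilon_e(\nu)$ when the core is empty, it follows that
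\begin{equation}\label{eq:quot}
J_\nu(\rho_\varphi)=\varepsilon_e(\nu')\,|c_\nu(t_\varphi,t_\varphi)|\prod_{i=1}^es_{(\nu^{(i)})'}(Y_\varphi).
\end{equation}
The Schur functions on the right are positive, which completes the proof.
\end{proof}

For $\alpha=1$, the number $F_\lambda$ in \eqref{eq:F} is a probability. Fill the cells of $\lambda$ independently at random. Each cell receives the positive integer $j$ with probability $q^{-\lceil j/|A|\rceil}$, and stays blank with the remaining probability $1-|A|/(q-1)$. For the eigenvalue-free graph there are no blanks. Call $k\in\{0,\dots,\lambda_1\}$ \emph{admissible} if the cells of $\lambda/(k)$ are not blank and their entries increase strictly along rows and weakly down columns. Call the filling \emph{even} if some $k$ is admissible and $\lambda_1-k$ is even for the least such $k$. For one row, this is the parity condition in D\'esarm\'enien's model for the derangement numbers \cite{Des}.

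\begin{proposition}\label{prop:fill}
The eigenvalues of $\Gamma_{n,1}(q,A)$ are
\[
\eta^\Lambda=(-1)^{n-\lambda_1}\frac{|GL(n,q)|}{\chi^\Lambda(1)}\Pr[\text{the filling of $\lambda$ is even}]\prod_{\varphi\ne\varphi_0}\varepsilon_{e(\varphi)}(\Lambda(\varphi)')\prod_{i=1}^{e(\varphi)}s_{(\Lambda(\varphi)^{(i)})'}(Y_\varphi).
\]
\end{proposition}
\begin{proof}
Here $b_j=q^{-\lceil j/|A|\rceil}$, and the branching rule for Schur functions gives
\[
F_\lambda=\sum_{k=0}^m(-1)^{m-k}s_{\lambda'/(1^k)}(b)=\sum_{k=0}^m(-1)^{m-k}\Pr[k\text{ is admissible}].
\]
For each filling, the set of admissible $k$ is empty or an interval $\{k_0,\dots,m\}$. The alternating sum over this interval is $1$ if $m-k_0$ is even, and $0$ otherwise. So $F_\lambda$ is the stated probability. Green's degree formula \cite[IV.6]{Mac} reads
\[
\frac{|GL(n,q)|}{\chi^\Lambda(1)}=q^{\binom n2}\prod_\varphi q_\varphi^{-n(\Lambda(\varphi))}|c_{\Lambda(\varphi)}(q_\varphi,q_\varphi)|.
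\]
Now substitute \eqref{eq:F} and \eqref{eq:quot} into \eqref{eq:eig}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
Put $w=1/(t-1)\le1$, so that $v=1/t$, and let $K_j=t^{\lambda'_j-1}$. By Theorem~\ref{thm:gl}(a) and Lemmas~\ref{lem:hook} and~\ref{lem:newton}, we have $|\eta^\lambda|=q^{\binom n2}E_\lambda$, where
\[
E_\lambda:=L_w\Bigl(\prod_{j=1}^m\bigl(q^{m-j}ty-K_j^{-1}\bigr)\Bigr)=\sum_IE_{(|I|)}\prod_{j\in I}q^{s_j}\prod_{j\notin I}\bigl(q^{s_j}-K_j^{-1}\bigr)
\]
and $E_{(h)}=(t-1)^hR_h(w)\ge0$. Every term is nondecreasing in each $K_j\ge1$. Compare with the case where all $K_j=1$, and with the limit where all $K_j\to\infty$. For $m\ge1$ this gives
\[
E_{(m)}\le E_\lambda<U_m:=\prod_{i=0}^{m-1}(q^it-1),
\]
where strictness comes from the term $I=\emptyset$. Note that $1\le U_1\le U_2\le\cdots$.

Comparing coefficients in \eqref{eq:qdiff} yields
\[
E_{(h+1)}=(q^ht-2)E_{(h)}+(q^h-1)E_{(h-1)}\qquad(h\ge1).
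\]
Hence $E_{(2)}\ge q-1\ge U_1$. Since $q^ht-2\ge q^{h-1}t-1$, induction gives $E_{(h+1)}\ge U_h$ for all $h\ge1$. So if $1\le\mu_1<\lambda_1$, then
\[
E_\mu<U_{\mu_1}\le U_{\lambda_1-1}\le E_{(\lambda_1)}\le E_\lambda.
\]
If $\mu\trianglelefteq\lambda$ are distinct, then either this inequality or Corollary~\ref{cor:kw} applies.

Finally, $\eta^{(n-1,1)}<0$, and $\eta^\mu<0$ forces $n-\mu_1$ to be odd. If $\mu_1=n-1$, then $\mu$ is $(n-1)$ or $(n-1,1)$, and $E_{(n-1)}\le E_{(n-1,1)}$. If $\mu_1\le n-3$, then $E_\mu\le U_{n-2}\le E_{(n-1,1)}$. This includes $\mu=\emptyset$, for which $E_\mu=1$.
\end{proof}

\section{Future Work and Open Questions}

We have proved the Ku--Wales inequality for $\Gamma_{n,\alpha}(t,A)$ only when $A=\{1\}$. Does it hold for all $A$, say among the $\Lambda$ supported on $\varphi_0$ with a given first row? For $\alpha=2$, formula \eqref{eq:eig} covers every eigenvalue, but we have not determined the sign of the factors with $e(\varphi)>1$. This calls for a substitute for Littlewood's theorem at $q=t^2$.

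The proof of Theorem~\ref{thm:pos} passes through Pieri coefficients, which are rational functions. In the Jack case, one may ask whether $(-1)^{\lambda_1}J_\lambda(-a_1-\dots-a_M,a_1,\dots,a_M;\alpha)$ has all its coefficients in $\mathbb N[\alpha]$. By \eqref{eq:lin} this is true of the coefficient of $a_1\cdots a_{|\lambda|}$. A combinatorial proof for all monomials would lift colored derangements to symmetric functions.

\end{document}
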